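\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

\title{Strong Lefschetz elements of the coinvariant rings
of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the coinvariant ring of every finite complex reflection group has the strong Lefschetz property. This was previously known with the exception of five primitive groups. We also show that, over the complex numbers, the strong Lefschetz elements are exactly the linear forms fixed by no reflection if and only if the group is abelian.
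\end{abstract}

\section{Introduction}

Let $W$ be a finite group generated by complex reflections of $V=\CC^n$, and assume without loss of generality that $V^W=0$. The \emph{coinvariant ring} $R=R_W$ is the quotient of $S=\CC[V]$ by the ideal generated by the homogeneous invariants of positive degree. Our main result is that $R$ always has \emph{strong Lefschetz elements} (Definition~\ref{def:slp}).

\begin{theorem}\label{thm:main}
The coinvariant ring of every finite complex reflection group has the strong Lefschetz property.
\end{theorem}

For real linear forms and Coxeter groups, Maeno, Numata and Wachi \cite{MNW} characterized the strong Lefschetz elements as those fixed by no reflection. Our second result determines how far this characterization extends.

\begin{theorem}\label{thm:elements}
A strong Lefschetz element of $R$ is fixed by no reflection of $W$. The converse holds for all elements of the complex vector space $R_1$ if and only if $W$ is abelian.
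\end{theorem}

The strong Lefschetz property is modelled on the Hard Lefschetz Theorem. We need it for modules as well as rings.

\begin{definition}\label{def:slp}
Let $M$ be a finite-dimensional graded module. An element $\ell$ of degree one is \emph{$c$-Lefschetz} on $M$ if $\times\ell^{c-2i}:M_i\to M_{c-i}$ is bijective for all integers $i\le c/2$. We call $M$ \emph{$c$-Lefschetz} if such an element exists. When $M$ is a graded ring of top degree $c$, we say instead that $\ell$ is a \emph{strong Lefschetz element} and that $M$ has the \emph{strong Lefschetz property}.
\end{definition}

When $W$ is a Coxeter group, the situation is well understood. The characterization in \cite{MNW} excludes only the type $H_4$, where the strong Lefschetz property is due to Numata and Wachi \cite{NW}. McDaniel \cite{McD} gave an algebraic proof of the property for all Coxeter groups by means of parabolic invariants. The Hodge theory of Soergel bimodules of Elias and Williamson \cite{EW} gives the characterization in every type, and Patimo \cite{Pa} extended that theory to the parabolic case.

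When $W$ is not real, these Hodge-theoretic tools are not available. Wachi \cite{Wa} obtained the strong Lefschetz property for all complex reflection groups except five primitive ones, and Yoshida \cite{Yo} described the strong Lefschetz elements for certain groups of rank two. Theorem~\ref{thm:main} removes the exceptions. It is a case of the conjecture that every standard graded Artinian complete intersection in characteristic zero has the strong Lefschetz property. That conjecture is open even for the weak Lefschetz property (see \cite{BMMN}), and we do not settle it.

The essential cases are the non-real primitive groups of rank at least four, namely $G_{29}$, $G_{31}$, $G_{32}$, $G_{33}$ and $G_{34}$. Following \cite{McD}, we pass to the invariants of a maximal parabolic subgroup. We then express the Lefschetz maps by small Gram matrices on a set of eigenvectors of elements of $W$, and evaluate these modulo a prime. For $G_{34}$, where $\dim R=39191040$, a single $8\times 8$ matrix modulo $43$ suffices. Parabolic invariants of complex groups need not have the strong Lefschetz property \cite{MCIM}, and those we use for $G_{33}$ do not. There we determine the failure exactly and overcome it with the central simple modules of Harima and Watanabe \cite{HW}. The proof depends on the classification. We include short proofs for the other non-real groups of rank at least three, so that it does not rely on \cite{Wa}.

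Section~\ref{sec:coinv} collects the facts we use on coinvariant rings and central simple modules. Theorem~\ref{thm:elements} is proved in Section~\ref{sec:nec}. Section~\ref{sec:par} gives the criterion for parabolic invariants, and Section~\ref{sec:exist} proves Theorem~\ref{thm:main}.

\section{The coinvariant rings of complex reflection groups}\label{sec:coinv}

We refer to \cite{ST,LT} for the following facts and for the individual groups. We may take $W$ to be unitary. The ring $S^W$ is a polynomial ring on basic invariants $f_1,\dots,f_n$ of degrees $d_1,\dots,d_n$, and $S$ is free over it. Let $\mathcal A$ be the set of reflecting hyperplanes. For $H\in\mathcal A$, choose a linear form $\alpha_H$ defining $H$ and a \emph{root} $v_H$ spanning $H^\perp$, and let $m_H+1$ be the order of the pointwise stabilizer of $H$. Up to a scalar, the Jacobian of the basic invariants is
\[
J_W=\prod_{H\in\mathcal A}\alpha_H^{m_H},\qquad N:=\deg J_W=\sum_i(d_i-1).
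\]
It spans the top component $R_N$ of the Gorenstein ring $R$, and it divides every polynomial which transforms by the same character of $W$. By Steinberg's theorem, the stabilizer of a linear form is generated by reflections.

An irreducible group $W$ has rank at most two, or is a Coxeter group, or is a monomial group $G(m,q,n)$, or is one of the nine groups in Table~\ref{tab}. The columns from $K$ onwards are explained in Section~\ref{sec:par}.

\begin{table}[ht]
\caption{The non-real primitive groups of rank at least three}\label{tab}
\[
\begin{array}{|c|l||c|l|c|c|c|}\hline
W&\text{degrees}&K&\text{degrees of }K&h&r&\delta\\\hline
G_{24}&4,6,14&B_2&2,4&14&3&4\\
G_{25}&6,9,12&G_4&4,6&9&3&8\\
G_{26}&6,12,18&G_4&4,6&18&3&8\\
G_{27}&6,12,30&B_2&2,4&30&9&12\\
G_{29}&4,8,12,20&G(4,4,3)&3,4,8&20&4&9\\
G_{31}&8,12,20,24&G(4,2,3)&4,6,8&24&10&22\\
G_{32}&12,18,24,30&G_{25}&6,9,12&30&8&27\\
G_{33}&4,6,10,12,18&D_4&2,4,4,6&18&15&16\\
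G_{34}&6,12,18,24,30,42&G_{33}&4,6,10,12,18&42&18&40\\\hline
\end{array}
\]
\end{table}

Fix a linear form $\ell$. A finite-dimensional graded module $M$ is a direct sum of $\CC[\ell]$-modules $(\CC[\ell]/(\ell^k))(-d)$, which we call \emph{strings} of length $k$ starting in degree $d$. The form $\ell$ is $c$-Lefschetz exactly when $2d+k-1=c$ for all strings. By the Clebsch--Gordan rule, if $\ell$ is $c$-Lefschetz on $M$ and $\ell'$ is $c'$-Lefschetz on $M'$, then $\ell\otimes1+1\otimes\ell'$ is $(c+c')$-Lefschetz on $M\otimes M'$. The \emph{central simple modules} of $(M,\ell)$ are the nonzero modules among
\[
U_k(M)=(\ker\ell^k+\ell M)/(\ker\ell^{k-1}+\ell M).
\]
The generators of the strings of length $k$ form a basis of $U_k(M)$. The next lemma is a form of a theorem of Harima and Watanabe \cite{HW,HW2}.

\begin{lemma}\label{lem:csm}
Let $M$ be a finite-dimensional graded $S$-module. If $U_k(M)$ is $(c-k+1)$-Lefschetz for every $k$, then $M$ is $c$-Lefschetz.
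\end{lemma}

\begin{proof}
A general $y\in S_1$ is $(c-k+1)$-Lefschetz on $U_k(M)$ for every $k$. Write $M=\bigoplus_kU_k(M)\otimes\CC[\ell]/(\ell^k)$ as a graded $\CC[\ell]$-module, and give $U_k(M)\otimes\ell^j$ the weight $2j-k+1$. The operator $y$ commutes with $\ell$, so its component from strings of length $k$ to strings of length $k'$ raises weights by at least $|k-k'|$. Its weight-preserving part is $y_0=\bigoplus_k y|_{U_k(M)}\otimes1$. Conjugation by $t^{\mathrm{weight}}$ turns $t^{-2}\ell+y$ into $\ell+y_0+O(t)$. Since $\ell+y_0$ is $c$-Lefschetz by the Clebsch--Gordan rule, so is $t^{-2}\ell+y$ for small $t\ne0$.
\end{proof}

Now let $K$ be a reflection group fixing $\ell$, put $T=S^K$, and let $B$ be a graded Artinian quotient of $T$. Since $S$ is free over $T$,
\begin{equation}\label{eq:base}
U_k(S\otimes_TB)=S\otimes_TU_k(B).
\end{equation}
If $U_k(B)$ is concentrated in one degree $d$, then the elements of $T$ of positive degree kill it, and \eqref{eq:base} is a direct sum of copies of $R_K(-d)$. Lemma~\ref{lem:csm} therefore gives the following case of the free extension theorem of \cite{HW2}.

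\begin{corollary}\label{cor:free}
If $\ell$ is a strong Lefschetz element of $B$ and $R_K$ has the strong Lefschetz property, then $S\otimes_TB$ has the strong Lefschetz property.
\end{corollary}

\section{The necessary condition for strong Lefschetz elements}\label{sec:nec}

We compute the determinants of the first two Lefschetz maps. Part~(i) below adapts the argument of \cite[Section~5.1]{MNW}, and part~(ii) uses the Hessian criterion (see \cite{MW}). A linear form $\ell$ is fixed by the reflections in $H$ exactly when $\ell(v_H)=0$.

\begin{proposition}\label{prop:det}
\textup{(i)} We have $\ell^N\ne0$ in $R$ if and only if $\ell(v_H)\neq0$ for all $H\in\mathcal A$.

\textup{(ii)} Let $N\ge2$. For such $\ell$, the map $\times\ell^{N-2}:R_1\to R_{N-1}$ is bijective if and only if
\[
\Delta(\ell):=\det\sum_{H\in\mathcal A}\frac{m_H\,v_H\,{}^t v_H}{\ell(v_H)^2}\ne0 .
\]
\end{proposition}

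\begin{proof}
Write $\ell^N=D(\ell)J_W$ in $R$. The form $D$ is nonzero, because powers of linear forms span $R_N$. Fix $H$ and write $\ell=\ell_0+t\alpha_H$ with $\ell_0(v_H)=0$. For $j<m_H$, the pointwise stabilizer of $H$ acts on $\ell_0^{N-j}\alpha_H^j$ and on $J_W$ by different characters, so $\ell_0^{N-j}\alpha_H^j=0$ in $R$. Hence $\ell(v_H)^{m_H}$ divides $D$. Comparing degrees, $D$ is a constant multiple of $\prod_H\ell(v_H)^{m_H}$, which proves (i).

The Hessian matrix $\Hess D$ is $N(N-1)$ times the matrix of the pairing $(y,y')\mapsto\ell^{N-2}yy'$ on $R_1$. Euler's identity gives
\[
\det\Hess\log D=-\frac{\det\Hess D}{(N-1)D^n},
\]
and the left-hand side is $(-1)^n\Delta$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elements}]
The first assertion follows from Proposition~\ref{prop:det}(i). If $W$ is abelian, then $R=\bigotimes_i\CC[x_i]/(x_i^{d_i})$, and the converse follows from the Clebsch--Gordan rule.

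The expression $\Delta$ makes sense for any spanning family of pairwise non-proportional nonzero vectors $v_H$ with positive weights $m_H$. We claim that it has a pole of order exactly two along each hyperplane $\ell(v_H)=0$. This is clear for $n=1$. In general, the Cauchy--Binet formula shows that the order is at most two. It also shows that the restriction of $\ell(v_H)^2\Delta$ to this hyperplane is a nonzero multiple of the same expression for the images of the other vectors in $V/\CC v_H$. Proportional images can be merged by adding their weights, so the claim follows by induction.

Suppose that the converse holds for $W$, and $n\ge2$. Then $\Delta$ has no zero off these hyperplanes, so it is a constant multiple of $\prod_H\ell(v_H)^{-2}$. Its degree is $-2n$, whence $\#\mathcal A=n$ and the roots are linearly independent. If two reflections with roots $v,v'$ did not commute, the first would move $\CC v'$ to a third root line in $\CC v+\CC v'$. Thus $W$ is abelian.
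\end{proof}

For a Coxeter group and real $\ell$, the matrix defining $\Delta$ is positive definite. This is why the additional hypersurface $\Delta=0$ is not seen in \cite{MNW}.

\section{Parabolic invariants}\label{sec:par}

We begin with a lemma of linear algebra. Let $Q$ be a graded free $\CC[\ell]$-module of finite rank, and suppose that the Hilbert series $P(t)$ of $Q/\ell Q$ satisfies $t^\delta P(1/t)=P(t)$. Put $E=Q/(\ell-1)Q$. Each $Q_i$ maps isomorphically onto a subspace $F_i$ of $E$, and $F_i\subset F_{i+1}$. Let $f$ be an endomorphism of $Q$ of degree $h>0$ which induces an automorphism $\varphi$ of $E$.

\begin{lemma}\label{lem:gram}
Let $\langle\,,\rangle$ be a bilinear form on $E$ with $\langle F_i,F_j\rangle=0$ for $i+j<\delta$. Suppose that both forms $\langle\varphi^{\pm1}g,g'\rangle$ are nondegenerate on $F_i$ for every $i<\delta/2$. Then $\ell$ is $(\delta+h-1)$-Lefschetz on $Q/fQ$.
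\end{lemma}

\begin{proof}
Put $c=\delta+h-1$. The Hilbert series $P(t)(1-t^h)/(1-t)$ of $Q/fQ$ is symmetric about $c/2$, so it suffices to prove injectivity. Let $g\in Q_i$ satisfy $\ell^{c-2i}g=fg'$. Then $g'\in Q_j$ with $j=\delta-1-i$, and $g=\varphi g'$ in $E$. If $i<\delta/2$, then $\langle\varphi^{-1}g,F_i\rangle=\langle g',F_i\rangle=0$, so $g=0$. Otherwise $j<\delta/2$ and $\langle\varphi g',F_j\rangle=\langle g,F_j\rangle=0$, so $g'=0$ and again $g=0$.
\end{proof}

Let $\ell\in S_1$ have a stabilizer $K\subset W$ of rank $n-1$. Then $T=S^K$ is generated by $\ell$ and invariants of degrees $d'_1,\dots,d'_{n-1}$. Single out one basic invariant $f_n$ of $W$, of degree $h$, and put
\[
Q=T/(f_1,\dots,f_{n-1}),\qquad B=Q/(f_n)=R^K,\qquad
P(t)=\prod_{i=1}^{n-1}\frac{1-t^{d_i}}{1-t^{d'_i}} .
\]
We have $R=S\otimes_TB$. Let $\delta=\deg P$ and $r=P(1)=|W|/(h|K|)$. The polynomial $e=J_W/J_K$ has degree $\delta+h-1$ and is, up to a scalar, the Jacobian of $V/K\to V/W$. Consider
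\[
X=\{x\in V\;;\;f_1(x)=\dots=f_{n-1}(x)=0,\ \ell(x)=1\}/K,
\]
and the functions $\varphi=f_n|_X$ and $\nu=\varphi/e$ on $X$. For a function $g$ on $X$ we write $\nu[g]=\sum_{x\in X}\nu(x)g(x)$. Nonzero constant factors in $\varphi$ and $\nu$ will be immaterial.

\begin{proposition}\label{prop:points}
Suppose that $X$ has at least $r$ points. Then it has exactly $r$ points, $Q$ is free over $\CC[\ell]$, the Hilbert series of $Q/\ell Q$ is $P(t)$, and $E$ is the ring of functions on $X$. Moreover $\varphi$ and $e$ have no zero on $X$, and $\nu[F_{\delta-1}]=0$.
\end{proposition}

\begin{proof}
The basic invariants have no common zero other than $0$, so $\varphi$ has no zero. The fibre $Y$ of $V/K\to V/W$ over $(0,\dots,0,1)$ has length $rh$. Each $x\in X$ gives $h$ points $tx\in Y$, where $t^h\varphi(x)=1$, and all these points are distinct. Hence $\#X=r$, and $Y$ is reduced and consists of these points. In particular $e$ and $\ell$ have no zero on $Y$. It follows that $f_1,\dots,f_{n-1},\ell$ is a regular sequence in $T$, which gives the assertions on $Q$ and $E$.

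The last assertion is the Euler--Jacobi formula. Indeed, for $g\in T_{\delta-1}$ the rational function $\sum_{w\in W}w(gJ_K/J_W)$ is a polynomial by the divisibility property of $J_W$. Its degree is $-h$, so it vanishes. Therefore $0=\sum_{y\in Y}g(y)/e(y)=h\,\nu[g]$.
\end{proof}

We now apply Lemma~\ref{lem:gram} with $\langle g,g'\rangle=\nu[gg']$. A \emph{test sequence} is a list $g_1,g_2,\dots$ of homogeneous elements of $T$, in weakly increasing order of degree, such that $\sum_jt^{\deg g_j}$ is the part of $P(t)$ of degree less than $\delta/2$.

\begin{corollary}\label{cor:test}
Suppose that $\#X\ge r$. If, for some test sequence, all leading principal minors of the two matrices $(\nu[\varphi^{\pm1}g_jg_k])_{j,k}$ are nonzero, then $\ell$ is a strong Lefschetz element of $R^K$.
\end{corollary}

Note that the hypothesis forces the $g_j$ of degree at most $i$ to be linearly independent in $E$, and hence to form a basis of $F_i$, for $i<\delta/2$.

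To find points of $X$, we take an eigenvector $\lambda$ of an element of $W$ whose eigenvalue has order dividing none of $d_1,\dots,d_{n-1}$. Then $f_1,\dots,f_{n-1}$ vanish at $\lambda$, and we normalize $f_n(\lambda)=1$. A vector $x\in W\lambda$ with $\ell(x)\ne0$ \emph{represents} the point $x/\ell(x)$ of $X$. At this point $g\in T_i$ takes the value $g(x)/\ell(x)^i$, and $\varphi=\ell(x)^{-h}$.

When we compute modulo a prime $p$, we fix a ring embedding $\ZZ_p\subset\CC$. If $p=h+1$, the two matrices in Corollary~\ref{cor:test} reduce to one.

\begin{lemma}\label{lem:fermat}
Suppose that $p=h+1$ is prime, that $r$ points of $X$ are represented by vectors $x$ with $\ell(x)\in\ZZ_p^\times$, and that $\nu$ is scaled to take values in $\ZZ_p$. Let $\psi=(\ell(x)^{p-1}-1)/p$ be the Fermat quotient. If $g\in F_{\delta-1}$ takes values in $\ZZ_p$, then
\[
p^{-1}\nu[\varphi^{\pm1}g]\equiv\mp\,\nu[\psi g]\pmod p .
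\]
\end{lemma}

\begin{proof}
We have $\varphi^{\pm1}\equiv1\mp p\psi\pmod{p^2}$ and $\nu[g]=0$.
\end{proof}

In this situation it suffices that the leading principal minors of $(\nu[\psi g_jg_k])$ be nonzero modulo $p$. Since $\varphi\equiv1$, the residue of $\nu$ is that of $\ell(x)^{\deg e}/e(x)$, up to a constant factor.

\section{The existence of strong Lefschetz elements}\label{sec:exist}

We now prove Theorem~\ref{thm:main}. By the Clebsch--Gordan rule we may assume that $W$ is irreducible. Every graded Artinian quotient of $\CC[x_1,x_2]$ has the strong Lefschetz property \cite[Proposition~4.4]{HMNW}, and so does the coinvariant ring of every finite Coxeter group \cite{MNW,NW}. There remain the monomial groups and the groups of Table~\ref{tab}. For each of the latter except $G_{33}$, we show that $\ell$ is a strong Lefschetz element of $R^K$. Corollary~\ref{cor:free} then applies, since $K$ will already have been treated.

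Throughout, $\omega$ is a primitive cube root of unity. Roots of unity in $\ZZ_p$ are specified by their residues modulo $p^2$. The test sequences consist of monomials in two invariants $a,b\in T$, so the entries of the matrices are moments $m_{ij}=\nu[\psi a^ib^j]$. We record the \emph{pivots}, that is, the ratios of consecutive leading principal minors. The tables follow from the stated formulas by arithmetic modulo $p$, or modulo $p^2$ for $\psi$. In each table the pairs $(a,b)$ are distinct, so the points are distinct. The identities $\nu[a^ib^j]=0$ for $\deg a^ib^j<\delta$ give a check on the entries.

\subsection{The coinvariant ring of $G(m,q,n)$ and a related ring}

Here $\varepsilon_j$ denotes the $j$-th elementary symmetric function of $x_1^m,\dots,x_n^m$. The coinvariant ring of $G(m,q,n)$ is the case $k=m/q$ of part~(i) below. Part~(ii) will be needed for $G_{33}$.

\begin{lemma}\label{lem:mono}
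The following rings have the strong Lefschetz property:
\begin{itemize}
\item[\textup{(i)}] $A_{n,k}=\CC[x_1,\dots,x_n]/(\varepsilon_1,\dots,\varepsilon_{n-1},(x_1\cdots x_n)^k)$, for $1\le k\le m$;
\item[\textup{(ii)}] $A'_n=\CC[x_1,\dots,x_n]/(\varepsilon_1^2,\varepsilon_2,\dots,\varepsilon_{n-1},x_1\cdots x_n)$, for $m=2$ and $n\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume $n\ge3$. Take $\ell=x_n$, $K=G(m,m,n-1)$ and $u=x_1\cdots x_{n-1}$. Each ring has the form $S\otimes_TB$.

(i) Here $B=\CC[\ell,u]/(u^m-(-\ell^m)^{n-1},\,\ell^ku^k)$. Its strings are generated by $u^j$ for $0\le j<m$. They have length $k+m(n-1)$ if $j<k$, and length $k$ otherwise. By \eqref{eq:base}, the corresponding central simple modules of $A_{n,k}$ are $A_{n-1,k}$ and, if $k<m$, $A_{n-1,m-k}(-k(n-1))$. Lemma~\ref{lem:csm} applies with $c=m\binom n2+n(k-1)$, the top degree of $A_{n,k}$.

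(ii) With $a=\varepsilon_1$ we have
\[
B=\CC[\ell,a,u]/\bigl(a^2,\ \ell u,\ u^2-(-\ell^2)^{n-2}(a-\ell^2)\bigr),\qquad\dim B=4n .
\]
Thus $\ell^{2n-1}=a\ell^{2n-3}$, and $B$ has the basis $u$, $au$, $\ell^i$, $a\ell^i$ $(0\le i\le2n-2)$. The strings are generated by $1$, $a-\ell^2$, $u$, $au$, and have lengths $2n+1$, $2n-3$, $1$, $1$. By \eqref{eq:base}, the central simple modules of $A'_n$ are $R_K$, $R_K(-2)$ and $A'_{n-1}(-(n-1))$, where $K$ is of type $D_{n-1}$. Lemma~\ref{lem:csm} applies with $c=n(n-1)+2$, the top degree of $A'_n$.
\end{proof}

\subsection{The coinvariant rings of $G_{24}$, $G_{25}$, $G_{26}$ and $G_{27}$}

For the first three groups $r=3$, and the test sequence is the single element $1$. For a nonconstant $a\in F_{\delta/2}$, the kernel of $\nu[\,\cdot\,]$ is $F_{\delta-1}=\CC+\CC a$. So we need that neither $\varphi$ nor $\varphi^{-1}$ is an affine function of $a$.

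\paragraph{$G_{24}$.}
In Klein's model \cite{El}, the group preserves $I=x_1^3x_2+x_2^3x_3+x_3^3x_1$ and contains the cyclic permutations. It has the root
\[
v=\bigl(\csc\tfrac{2\pi}7,\ \csc\tfrac{8\pi}7,\ \csc\tfrac{4\pi}7\bigr)\approx(1.279,\,-2.305,\,1.026).
\]
Take $\ell=\sum v_ix_i$ and $a=\frac16\partial_v^2I$. The coordinate vectors are eigenvectors with eigenvalues of order $7$. At the point represented by the $i$-th one, $a$ and $\varphi$ take the values $a_i=v_{i+1}/v_i$ (indices modulo $3$) and $\varphi_i=v_i^{-14}$. We have $a_1<a_2<a_3$ and $0<\varphi_2<\varphi_1<\varphi_3$. Neither $\varphi$ nor $\varphi^{-1}$ is monotone in $a$, so neither is affine.

\paragraph{$G_{25}$ and $G_{26}$.}
The group $G_{25}$ is generated by the reflections of order $3$ in $x_i=0$ and $x_1+x_2+x_3=0$, and $G_{26}$ is obtained by adjoining the transpositions. Take $\ell=x_1-x_2$ and $a=y^4-8yx_3^3$, where $y=x_1+x_2$. Let $p=19$, and let $\eta\equiv99$, a root of unity of order $9$. The vectors $(1,\eta^j,\eta^2)$, $j=1,4,7$, lie in the orbit of the $\eta$-eigenvector $(1,\eta,\eta^2)$. They give $a\equiv(-1,0,10)$, so we may take $\nu\equiv(10,-11,1)$. For $G_{25}$ we have $\varphi^{\pm1}\equiv(1,1,-1)$ and $\nu[\varphi^{\pm1}]\equiv-2$. For $G_{26}$ we have $\psi\equiv(10,-3,2)$ and $\nu[\psi]\equiv2$.

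\paragraph{$G_{27}$.}
Let $p=31$ and $\omega\equiv439$. Let $\eta\equiv374$, a root of unity of order $5$, and put $\tau=-\eta-\eta^4$, so that $\tau^2=\tau+1$. The sign changes $t_i$ of $x_i$, the map $\gamma(x)=(x_2,x_3,x_1)$ and the orthogonal reflection $s$ with root $(\tau,1,\tau^{-1})$ generate $H_3$. Adjoining $s'(x)=(x_1,\omega x_3,\omega^2x_2)$ gives $G_{27}$. Take
\[
\ell=x_1,\quad a=x_2^2+\omega^2x_3^2,\quad b=x_2^2x_3^2,\quad\lambda=(\eta^2-\eta^3,\tau,1).
\]
The vector $\lambda$ is isotropic and orthogonal to the five-fold axis $(0,1,-\tau)$, so it is an eigenvector with eigenvalue of order $5$. Since $J_W(w\lambda)=\det(w)J_W(\lambda)$, we may take $\nu\equiv\det(w)\,x_1^{41}x_2x_3(x_2^2-\omega^2x_3^2)$ at $x=w\lambda$. Modulo $31$ we obtain
\[
\begin{array}{c|rrrrrrrrr}
w&1&\gamma&\gamma^2&st_3s'&st_2s'&st_3s'\gamma&st_2t_3s'\gamma&ss'&ss'\gamma\\\hline
a&-15&-9&-6&9&-1&2&11&15&5\\
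b&-6&14&7&8&1&8&-15&8&4\\
\nu&14&14&8&-13&-5&7&-12&9&9\\
\psi&-12&-13&0&15&3&-6&-7&0&-13
\end{array}
\]
The moments, listed from $i=0$, are
\[
(m_{i0})=(-15,7,6,2,9),\qquad(m_{i1})=(-2,10,0),\qquad m_{02}=-9 .
\]
For the test sequence $1,a,a^2,b$ the pivots are $-15,1,2,2$.

\subsection{The coinvariant rings of $G_{29}$ and $G_{31}$}

The groups $G_{29}$ and $G_{31}$ are obtained from $G(4,4,4)$ and $G(4,2,4)$, respectively, by adjoining the reflection of order $2$ in $x_1+x_2+x_3+x_4=0$. Take $\ell=x_4$. Let $\varepsilon_j$ be the elementary symmetric functions of the $x_i^4$, and put $a=\varepsilon_1/6$ and $u=x_1x_2x_3x_4$. The group $G_{31}$ permutes Maschke's six quartics \cite{Ma}. These are $\Phi_\pm=-12(a\mp2u)$ and the four forms
\[
\varepsilon_1\pm6(x_1^2x_2^2+x_3^2x_4^2)\pm6(x_1^2x_3^2+x_2^2x_4^2)\pm6(x_1^2x_4^2+x_2^2x_3^2)
\]
with an odd number of minus signs. The subgroup $G_{29}$ fixes $\Phi_+$. After subtracting $\varepsilon_1$, the last four forms are the roots of
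\[
Z^4-72(\varepsilon_2+6u^2)Z^2+1728(\varepsilon_3+\varepsilon_1u^2)Z+1296\bigl((\varepsilon_2-2u^2)^2-4\varepsilon_1\varepsilon_3\bigr).
\]
Let $\Sigma_j$ be the elementary symmetric functions of all six quartics. Expanding, we find
\[
(\Sigma_2,\Sigma_3)=(\varepsilon_2+3a^2+14u^2,\ \varepsilon_3+2a^3+18au^2).
\]
Modulo this ideal, and up to nonzero constants,
\[
\Sigma_5\equiv a(3a^2+4u^2)(a^2+12u^2),\qquad
\Sigma_6\equiv(a^2-4u^2)(5a^4+40a^2u^2+16u^4).
\]
Hence $\Sigma_2,\Sigma_3,\Sigma_5,\Sigma_6$ vanish together only at $0$, and so do $\Phi_+,\Sigma_2,\Sigma_3,\Sigma_5$. By their degrees, they are basic invariants of $G_{31}$ and $G_{29}$. Put $b=u^2/\ell^2$. When $\ell=1$, the identity $1-\varepsilon_1+\varepsilon_2-\varepsilon_3+\varepsilon_4=0$ becomes $\rho=0$ modulo $(\Sigma_2,\Sigma_3)$, where
\[
\rho=1-6a-3a^2+2a^3+(18a-14)b+b^2 .
\]

\paragraph{$G_{29}$.}
Here $a=2u$ in $Q$. So $Q$ is free over $\CC[\ell]$ on the first four powers of the cubic $u/\ell$, and
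\[
E=\CC[u]/(u^4+52u^3-26u^2-12u+1),\qquad\varphi=u^5 .
\]
Let $L$ be the coefficient of $u^3$ in the basis $1,u,u^2,u^3$. We apply Lemma~\ref{lem:gram} directly, with $\delta=9$ and $\langle g,g'\rangle=L(gg')$. The relation gives
\[
\begin{array}{c|rrr|rrr}
k&-5&-4&-3&5&6&7\\\hline
L(u^k)&-31395&-2300&-170&2730&-143300&7521955
\end{array}
\]
Both forms are nonzero on $\CC\cdot1$, and both have determinant $47150$ on $\CC+\CC u$.

\paragraph{$G_{31}$.}
Here $E=\CC[a,b]/(\rho,\rho')$, where
\[
\rho'=a(3a^2+4b)(a^2+12b),\qquad\varphi=(a^2-4b)(5a^4+40a^2b+16b^2)/64 .
\]
By Euler's identity, $e/\varphi$ is a constant multiple of $\partial(\rho,\rho')/\partial(a,b)$ on $X$. We take $\nu$ to be $16$ divided by this Jacobian. Modulo $73$, the system $\rho=\rho'=0$ has the following ten simple solutions, which lift to points of $X$ by Hensel's lemma:
\[
\begin{array}{c|rrrrrrrrrr}
a&0&0&3&-3&23&-35&15&-30&29&-13\\
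b&18&-4&-25&-25&23&12&36&-2&9&-8\\\hline
\nu&-29&-15&-5&20&-29&10&18&8&-27&-24\\
\varphi&8&-9&1&1&8&8&8&1&-9&-9
\end{array}
\]
The values of $\nu[\varphi^{\pm1}a^ib^j]$, listed from $i=0$, are
\[
\begin{array}{c|l|l|l}
&j=0&j=1&j=2\\\hline
\varphi&12,-8,9,-4,-27&29,-35,33,22&-11,-31,9\\
\varphi^{-1}&-16,12,23,-29,-24&-34,19,5,-28&-19,-29,-7
\end{array}
\]
For the test sequence $1,a,b,a^2,ab$, the pivots of the two matrices are $12,28,-7,-15,32$ and $-16,32,16,-32,-11$. Thus Corollary~\ref{cor:test} applies.

\subsection{The coinvariant ring of $G_{32}$}

The group is generated by the diagonal matrices of cube roots of unity and the reflections $s_j(x)=x+\frac{\omega-1}3(x\cdot v_j)v_j$, where
\[
v_0=(1,1,1,0),\quad v_1=(1,-1,0,-1),\quad v_2=(1,0,-1,1),\quad v_3=(0,1,-1,-1).
\]
Take $\ell=x_4$ and put $y_i=x_i^3$. The invariants of $K=G_{25}$ of degrees $6$ and $9$ are
\[
a=(y_1+y_2+y_3)^2-12(y_1y_2+y_2y_3+y_3y_1),\quad b=(y_1-y_2)(y_2-y_3)(y_3-y_1).
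\]
With $C(\alpha,\beta,\gamma)=(\alpha+\beta+\gamma)^3-27\alpha\beta\gamma$ we have
\[
e=\bigl(x_4\,C(y_1,-y_2,-y_4)\,C(y_1,-y_3,y_4)\,C(y_2,-y_3,-y_4)\bigr)^2 .
\]
Let $p=31$, let $\omega,\eta,\tau$ be as for $G_{27}$, and put $\mu=(\omega^2+\eta)/(1+\eta)$. Then
\[
\lambda=(\tau^2,(1-\tau)\mu,\mu,-\tau)\equiv(200,450,-177,-199)\pmod{31^2}
\]
is an eigenvector of $s_0s_1\diag(1,\omega,\omega,1)$, with eigenvalue $-\omega\eta$ of order $30$. Write $t_{jk}=\diag(\omega^j,\omega^k,1,\omega)$. The vectors $w\lambda$ give, modulo $31$,
\[
\begin{array}{c|rrrrrrrr}
w&1&s_1t_{00}&s_1t_{02}&s_1t_{10}&s_1t_{11}&s_2t_{10}&s_3t_{00}&s_3t_{02}\\\hline
a&10&-10&-3&-11&-5&5&-6&7\\
b&0&0&1&-14&0&-6&-15&4\\
\nu&5&4&5&-3&9&-12&-15&7\\
\psi&-13&14&-10&3&-7&11&5&-4
\end{array}
\]
The moments are
\[
(m_{i0})=(6,2,-9,9,-2),\qquad(m_{i1})=(-10,-5,13),\qquad m_{02}=12 .
\]
For the test sequence $1,a,b,a^2$ the pivots are $6,11,17,-5$.

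\subsection{The coinvariant ring of $G_{33}$}\label{sub:33}

We use coordinates $(x_1,\dots,x_4;y)$ and put $\ell=x_1+x_2+x_3+x_4+y$. The group is generated by $G(3,3,4)$ and the reflection $x\mapsto x-\frac13\ell(x)(1,1,1,1;2)$. It contains the reflection
\[
s(x)=x-\tfrac13(\omega x_1+\omega^2x_2+x_3+x_4+y)\,(\omega^2,\omega,1,1;2),
\]
and it preserves the Burkhardt quartic
\begin{equation}\label{eq:I4}
I_4=y^4-8y(x_1^3+x_2^3+x_3^3+x_4^3)+48x_1x_2x_3x_4 .
\end{equation}
Put $\theta=\omega-\omega^2$ and
\begin{align*}
z_1&=\tfrac\theta2(x_1+x_2-x_3-x_4),&z_2&=\tfrac\theta2(x_1-x_2+x_3-x_4),\\
z_3&=\tfrac\theta2(x_1-x_2-x_3+x_4),&z_4&=y-\tfrac12(x_1+x_2+x_3+x_4).
\end{align*}
These forms have equal length and are orthogonal to each other and to $\ell$. The group $K$ is of type $D_4$, with hyperplanes $z_i=\pm z_j$. The polynomial $e$ is the product of $\ell$ and the $32$ forms $\ell\pm\theta z_i\pm z_j\pm z_k\pm z_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$ and the number of minus signs is even. Define $K$-invariants
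\[
a=\sum z_i^2,\qquad b,\bar b=2\sum z_i^4-a^2\pm8\theta z_1z_2z_3z_4 ,
\]
with the plus sign for $b$. Then $3I_4=2\ell^2a+\bar b$. The proof has three steps.

\paragraph{Step 1: a symmetry of order three.}
The form $\ell\circ s=(1-\omega)(x_1-\omega^2x_2)$ is multiplied by $\omega$ under a diagonal element of $G(3,3,4)$. Hence some $w\in W$ satisfies $w\ell=\omega\ell$. Let $\sigma$ be the automorphism of $S$ which is $\omega^{-1}w$ on $S_1$. It fixes $\ell$, preserves $T$ and the span of the $z_i$, and multiplies $W$-invariants of degree $d$ by $\omega^{-d}$. Since $w^3\in K$, we have $\sigma^3=1$ on $T$.

Put $\chi=\omega^2$. The formula for $I_4$ shows that $\sigma a=\chi a$ and $\sigma\bar b=\chi\bar b$. On the span of the $z_i$, the unitary map $\omega^2\sigma$ thus preserves $a$, so its matrix is real. It multiplies $\bar b$ by $\omega$, and therefore $b$ by $\omega^2$. Hence $\sigma b=b$. On the four-dimensional space of sextic $K$-invariants in the $z_i$, the map $\sigma$ is real, and it has the eigenvalues $1,\chi,\chi^2$ on $a^3,ab,a\bar b$. The fourth eigenvalue is then $1$, so the sextic generator of $T$ can be chosen $\sigma$-invariant. Finally, $\sigma$ fixes the basic invariant of degree $18$. It also fixes $e$, which it preserves up to a scalar and which contains the term $\ell^{33}$. Thus $\sigma$ acts on $X$ and preserves $b$, $\varphi$ and $\nu$.

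\paragraph{Step 2: the strings of $B=R^K$.}
Let $p=19$, $\eta\equiv99$ and $\omega=\eta^3$. The vector $\lambda=(1,\eta,\eta^2,0;0)$ is an $\eta$-eigenvector of an element of $G(3,3,4)$. Consider the following seven vectors of $W\lambda$, in this order:
\begin{gather*}
\lambda,\quad(1,\eta^4,\eta^2,0;0),\quad(1,\eta,\eta^5,0;0),\quad s(1,0,\eta,\eta^2;0),\\
s(1,\eta^j,\eta^2,0;0)\quad(j=1,4,7).
\end{gather*}
Modulo $19$ they give
\[
\begin{array}{c|rrrr|rrr}
a&-9&9&-6&-2&0&0&0\\
b&-1&7&-6&3&-3&6&0\\
\nu&-1&-4&-2&-8&-5&-2&-5\\
\psi&-1&7&-7&9&-8&0&6
\end{array}
\]
The values of $b$ show that the points lie in distinct $\sigma$-orbits, and the first four orbits have three points each. This gives $15=r$ points, so Proposition~\ref{prop:points} applies and the last three points are fixed by $\sigma$. Counting the first four columns three times, we find
\[
(m_{00},m_{01},m_{02})=(2,4,-5),\quad(m_{30},m_{31},m_{32})=(8,3,-1),\quad m_{60}=-3 .
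\]

Denote the $\chi^k$-eigenspaces of $\sigma$ by a superscript $(k)$. By Step~1, the graded trace of $\sigma^j$ on $Q/\ell Q$ is
\[
\frac{(1-\chi^jt^{10})(1-t^{12})}{(1-\chi^jt^2)(1-t^4)} .
\]
So the free $\CC[\ell]$-modules $Q^{(k)}$ have one generator in each of the following degrees:
\[
Q^{(0)}:\ 0,4,6,8,10,12,16;\qquad Q^{(1)}:\ 2,6,8,12;\qquad Q^{(2)}:\ 4,8,10,14 .
\]
Apply Lemma~\ref{lem:gram} to $Q^{(0)}$ with $\delta=16$ and the form $\nu[gg']$, using the elements $1,b,a^3$. Apply it to $Q^{(1)}$ with $\delta=14$ and the form $\nu[agg']$, using $a,ab$. By Lemma~\ref{lem:fermat}, the relevant matrices modulo $19$ are
\[
\begin{pmatrix}2&4&8\\4&-5&3\\8&3&-3\end{pmatrix},\qquad
\begin{pmatrix}8&3\\3&-1\end{pmatrix},
\]
with pivots $2,6,-3$ and $8,5$. Hence $\ell$ is $33$-Lefschetz on $B^{(0)}$ and $31$-Lefschetz on $B^{(1)}$. In particular $B$ does not have the strong Lefschetz property.

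Since $h>16$, we have $B/\ell B=Q/\ell Q$, so the strings start in the degrees $d$ listed above. Their lengths are $34-2d$ in $B^{(0)}$ and $32-2d$ in $B^{(1)}$, that is,
\[
34,26,22,18,14,10,2\qquad\text{and}\qquad28,20,16,8 .
\]
These eleven numbers are distinct. Functions in $E^{(1)}$ vanish at the three fixed points, and $a$ has no zero at the other points. So $\times a:Q^{(1)}\to Q^{(2)}$ is injective, and it is bijective by the list of degrees. Thus $\times a:B^{(1)}\to B^{(2)}$ is an isomorphism of $\CC[\ell]$-modules.

\paragraph{Step 3: the central simple modules of $R$.}
For a length $k=34-2d$ of the first kind, $U_k(B)$ is one-dimensional, and $U_k(R)=R_K(-d)$ by \eqref{eq:base}. This module is $(12+2d)$-Lefschetz, and $12+2d=46-k$.

For a length $k=32-2d$ of the second kind, $U_k(B)$ has a basis $g,ag$ with $\deg g=d$. It is therefore the quotient of $T(-d)$ by $\ell$ and the $K$-invariants in the $z_i$ of degree at least four. By \eqref{eq:base}, $U_k(R)=A'_4(-d)$. By Lemma~\ref{lem:mono}(ii) this module is $(14+2d)$-Lefschetz, and again $14+2d=46-k$.

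Lemma~\ref{lem:csm} now shows that $R$ is $45$-Lefschetz. Since $N=45$, this is the strong Lefschetz property.

\subsection{The coinvariant ring of $G_{34}$}

The group is generated by $G(3,3,6)$ and $s(x)=x-\frac13(x_1+\dots+x_6)(1,\dots,1)$. Take $\ell=x_5-x_6$. Then $K=G_{33}$ acts on $x_1,\dots,x_4$ and $y=x_5+x_6$ as in Subsection~\ref{sub:33}. Let $a=I_4$ be the quartic \eqref{eq:I4}, and let $b$ be its Hessian determinant, normalized as
\[
b=y^6u-y^4\varepsilon_2-y^3u\varepsilon_1+9y^2u^2+y(9\varepsilon_3-\varepsilon_1\varepsilon_2)+u(6\varepsilon_2-2\varepsilon_1^2).
\]
Here $u=x_1x_2x_3x_4$, and the $\varepsilon_j$ are the elementary symmetric functions of $x_1^3,\dots,x_4^3$. Since
\[
P(t)=\frac{(1-t^{24})(1-t^{30})}{(1-t^4)(1-t^{10})},
\]
the list $1,a,a^2,b,a^3,ab,a^4,a^2b$ is a test sequence.

Let $p=43$ and $\omega\equiv-424$, and let $\eta\equiv-303$, a root of unity of order $7$. Put $\mu_i=\eta^i+(1-\omega)/3$, so that
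\[
(\mu_1,\dots,\mu_6)\equiv(455,117,836,1161,683,1295)\pmod{43^2}.
\]
The vector $\lambda=(\mu_1,\dots,\mu_5,\omega\mu_6)$ satisfies $s(\mu_2,\dots,\mu_6,\omega\mu_1)=\eta\lambda$, so it is an $\eta$-eigenvector of an element of $W$. The label $ijk$ will denote the following vector $x\in G(3,3,6)\lambda$: we set $x_5=\mu_i$ and $x_6=\omega^k\mu_j$, and take for $x_1,\dots,x_4$ the other four $\mu$'s, the first multiplied by $\omega^{1-k}$.

The polynomial $J_W$ is the product of $\prod_{i<j}(x_i^3-x_j^3)$ and a $G(3,3,6)$-invariant. Similarly, $J_K$ is the product of $\prod_{i<j\le4}(x_i^3-x_j^3)$ and
\[
\Pi=\prod(y+\omega^{k_1}x_1+\omega^{k_2}x_2+\omega^{k_3}x_3+\omega^{k_4}x_4),
\]
where $(k_1,\dots,k_4)$ runs over the $27$ elements of $(\ZZ/3)^4$ with sum zero. At our vectors we may therefore take
\[
\nu\equiv\frac{(x_5-x_6)^{81}\,\Pi}{(x_6^3-x_5^3)\prod_{i\le4}(x_i^3-x_5^3)(x_i^3-x_6^3)} .
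\]
Modulo $43$ we obtain eighteen distinct points:
\[
\begin{array}{c|rrrr||c|rrrr}
ijk&a&b&\nu&\psi&ijk&a&b&\nu&\psi\\\hline
120&0&0&-13&14&451&-3&8&-17&-3\\
130&18&-13&-21&7&511&21&2&-20&-19\\
140&13&-9&17&9&641&-4&-11&-20&-9\\
121&15&17&17&-20&161&-13&-17&-10&18\\
241&14&-17&-13&-15&251&-1&19&-2&-18\\
361&-21&18&-21&21&341&16&-19&-1&3\\
131&-21&-4&10&-13&431&-10&-16&16&-20\\
261&-15&7&20&-1&521&12&-17&8&5\\
321&-5&-5&13&-12&611&3&15&-6&-2
\end{array}
\]
The moments are
\begin{align*}
(m_{i0})&=(-12,-11,-12,-10,19,-10,15,-1,9),\\
(m_{i1})&=(10,5,17,11,15,-14,-14),\\
(m_{i2})&=(-11,15,1,1,11).
\end{align*}
The pivots of the $8\times8$ matrix of the test sequence are
\[
-12,\ 16,\ -4,\ 5,\ -17,\ 20,\ 17,\ -11 .
\]
By Lemma~\ref{lem:fermat} and Corollary~\ref{cor:test}, $\ell$ is a strong Lefschetz element of $R^K$. By Subsection~\ref{sub:33} and Corollary~\ref{cor:free}, $R$ has the strong Lefschetz property. This completes the proof of Theorem~\ref{thm:main}. \qed

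\end{document}
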